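\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\title{\bf Dense blowup at all times for parabolic SPDEs,\\ and its exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\frac12\Delta u+\sigma(u)\eta$ on $(0,\infty)\times\R^d$ with $u(0)\equiv1$, where $\sigma$ is Lipschitz and $\eta$ satisfies Dalang's condition. Let $I$ be the component of $\{\sigma\ne0\}$ that contains $1$. Under an optimal condition on the noise we prove that, almost surely, at every time and on every ball, the essential range of $u(t)$ is the whole closure of $I$. This settles both conjectures of Chen, Huang, Khoshnevisan, and Kim on dense blowup, in every dimension $d\ge2$.

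We also find the speed of the blowup. Under a regularity condition on the noise, which is nearly optimal, the map $c\mapsto\int_1^cdv/\sigma(v)$ turns the mollified solution into the mollified solution of the additive equation, up to a locally uniform error of smaller order. For logarithmic correlation models this yields the exact constant in the blowup rate, exceptional times of faster blowup, and the Hausdorff dimensions of the exceptional times and points.

\medskip
\noindent{\it Keywords.} Stochastic heat equation, blowup, Lamperti transform, exceptional times.

\noindent{\it AMS 2020 subject classification.} Primary 60H15; Secondary 60G17, 60G15, 28A80.
\end{abstract}

\section{Introduction}

Let $\sigma:\R\to\R$ be non random and Lipschitz continuous, and consider
\begin{equation}\label{SHE}
\partial_tu=\tfrac12\Delta u+\sigma(u)\eta\quad\text{on }(0,\infty)\times\R^d,\qquad u(0)\equiv1 .
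\end{equation}
Here $\eta$ is a centered Gaussian noise with covariance $\delta_0(t-s)f(x-y)$, and $f\neq0$ is a nonnegative, nonnegative-definite, tempered measure. If $\sigma(1)=0$, then $u\equiv1$. Since $\eta$ and $-\eta$ have the same law, we lose nothing by assuming that $\sigma(1)>0$.

Let $p_r(x):=(2\pi r)^{-d/2}e^{-|x|^2/(2r)}$ and $P_rg:=p_r*g$, and define
\[
k(r):=(p_{2r}*f)(0),\qquad h(r):=\int_0^rk(s)\,ds .
\]
We always assume Dalang's condition $\int(1+|\xi|^2)^{-1}\hat f(d\xi)<\infty$, which is equivalent to $h(1)<\infty$. Then \eqref{SHE} has a unique mild solution whose moments are bounded on $[0,T]\times\R^d$ for all $T$, and this solution is continuous in every $L^q(\P)$; see Dalang \cite{Dalang}.

The sample functions can nevertheless be very irregular. Write
\[
\Osc_{u(t)}(x):=\lim_{r\downarrow0}\ \sup_{|y-x|,|y'-x|<r}|u(t,y)-u(t,y')| .
\]
Building on a Gaussian example of Foondun and Khoshnevisan \cite{FK}, Chen, Huang, Khoshnevisan, and Kim proved the following.

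\begin{theorem}[\cite{CHKK}]\label{th:old}
Let $d=3$ and let $\sigma$ be bounded. There are correlation functions $f$ such that, for each fixed $(t,x)\in(0,\infty)\times\R^3$, we have $\Osc_{u(t)}(x)=\infty$ a.s.\ if $\inf\sigma>0$, and a.s.\ on $\{u(t,x)\neq0\}$ if $\sigma^{-1}\{0\}=\{0\}$.
\end{theorem}

They conjectured that, for suitable $f$,
\begin{equation}\label{conj}
\P\{\Osc_{u(t)}(x)=\infty\text{ for all }t>0\text{ and all }x\}=1,
\end{equation}
both when $\sigma$ is bounded with $\sigma^{-1}\{0\}=\{0\}$ (Conjecture 1 of \cite{CHKK}) and when $\sigma(c)=c$ (Conjecture 2). They also left open whether such examples exist when $d<3$.

A statement about all times requires a choice of version, since any version can be altered at a single random time. We show in Proposition \ref{pr:version} that $u$ has a version for which $t\mapsto u(t)$ is continuous from $(0,\infty)$ into $L^2(e^{-|x|}dx)$. We always use such a version. It determines $u(t)$ up to a Lebesgue-null set, for all $t$ at once.

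Let $I$ be the connected component of $\{\sigma\ne0\}$ that contains $1$, and define
\[
m(\ep):=\int_\ep^{1/e}\sqrt{\frac{h(r)-h(\ep)}{\log(1/r)}}\ \frac{dr}{r}\qquad\text{for }0\le\ep\le1/e .
\]
Note that $m(\ep)\uparrow m(0)$ as $\ep\downarrow0$. Our first result is the following.

\begin{theorem}\label{th:all}
If $m(0)=\infty$, then with probability one, for every $t>0$ and every open ball $B\subset\R^d$, the essential range of $u(t)$ on $B$ is the closure of $I$. In particular, \eqref{conj} holds whenever $I$ is unbounded.
\end{theorem}

The condition $m(0)=\infty$ holds for the examples of \cite{CHKK}. It can be met in every dimension $d\ge2$, and never when $d=1$; see Section \ref{sec:f}. Both conjectures therefore hold. The condition cannot be weakened for any $\sigma$: as a by-product of our estimates, $u$ has a continuous version on $(0,\infty)\times\R^d$ when $m(0)<\infty$.

Next we ask how fast the smooth function $P_\ep u(t)$ blows up as $\ep\downarrow0$. Let
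\[
Z(t,x):=\int_{(0,t)\times\R^d}p_{t-s}(x-y)\,\eta(ds\,dy),\qquad F(c):=\int_1^c\frac{dv}{\sigma(v)}\quad(c\in I).
\]
The Lamperti transform $F$ is an increasing bijection from $I$ onto $\R$.

\begin{theorem}\label{th:lin}
Suppose that $m(0)=\infty$ and
\begin{equation}\label{reg}
\lim_{r\downarrow0}\,rk(r)\log(1/r)=0 .
\end{equation}
Then with probability one, for every compact $K\subset(0,\infty)\times\R^d$,
\begin{equation}\label{lin}
\sup_{(t,x)\in K}\big|F\big(P_\ep u(t)(x)\big)-P_\ep Z(t)(x)\big|=o(m(\ep))\qquad\text{as }\ep\downarrow0 .
\end{equation}
\end{theorem}

The maximum of $P_\ep Z(t)$ over a ball has exact order $m(\ep)$ (Proposition \ref{pr:order}). Thus \eqref{lin} describes $u$ even at its highest peaks. Condition \eqref{reg} follows from Dalang's condition whenever $rk(r)$ is comparable to a nondecreasing function near $0$. It cannot be dropped: \eqref{lin} can fail if $rk(r)\log(1/r)$ is allowed to be unbounded, however slowly it grows (Proposition \ref{pr:counter}).

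In order to compute constants we assume that, for some $\beta>0$ and $\alpha\in(1,2]$,
\begin{equation}\label{model}
f(x)\text{ is a nonincreasing function of }|x|,\quad\text{and}\quad k(r)\sim\frac{\beta^2}{r[\log(1/r)]^{\alpha}}\ \text{ as }r\downarrow0 .
\end{equation}
The examples behind Theorem \ref{th:old} are of this type, with $d=3$ and $\alpha<2$. Set
\[
\psi(\ep):=\beta\int_1^{\log(1/\ep)}\tau^{-\alpha/2}\,d\tau,\qquad
\overline\Gamma(t,A):=\limsup_{\ep\downarrow0}\ \sup_{x\in A}\frac{F(P_\ep u(t)(x))}{\psi(\ep)},
\]
and define $\underline\Gamma(t,A)$ in the same way with $\liminf$. Let $\dim$ denote Hausdorff dimension.

\begin{theorem}\label{th:rate}
Assume \eqref{model}, and let $\Gamma$ stand for either $\underline\Gamma$ or $\overline\Gamma$.
\begin{enumerate}
\item Almost surely, for every open ball $B$, we have $\sqrt d\le\Gamma(t,B)\le\sqrt{d+2}$ for all $t>0$, and
\[
\dim\{t>0:\Gamma(t,B)>\gamma\}=\frac{d+2-\gamma^2}{2}\qquad\text{for all }\gamma\in[\sqrt d,\sqrt{d+2}) .
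\]
\item For each fixed $t>0$, almost surely, for every open ball $B$, we have $\Gamma(t,B)=\sqrt d$, and
\[
\dim\{x\in B:\Gamma(t,\{x\})>\gamma\}=d-\gamma^2\qquad\text{for all }\gamma\in[0,\sqrt d) .
\]
\end{enumerate}
The same statements hold with $-F$ in place of $F$.
\end{theorem}

For instance, if $\sigma(c)=c$ and $t$ is fixed, then almost surely
\[
\sup_{B}P_\ep u(t)=\begin{cases}
\exp\Big\{\Big(\dfrac{2\beta\sqrt d}{2-\alpha}+o(1)\Big)[\log(1/\ep)]^{1-\alpha/2}\Big\}&\text{if }\alpha<2,\\[3mm]
[\log(1/\ep)]^{\beta\sqrt d+o(1)}&\text{if }\alpha=2 .
\end{cases}
\]

Let us say where the methods come from. The proof of Theorem \ref{th:old} compares increments of $u$ near $(t,x)$ with $\sigma(u(t,x))$ times increments of $Z$. For such linearizations of continuous solutions see \cite{FKM,QTWX}. We instead follow the local average of $u$ through the scales and let the coefficient $\sigma$ move with it. This uses the backward self-similar variables and Hermite expansions of deterministic blowup theory, as in Filippas and Kohn \cite{FKo}. Uniformity in time rests on the Poincar\'e inequality method of Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP}.

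Part 2 of Theorem \ref{th:rate} is an analogue of the thick-point theorem of Hu, Miller, and Peres \cite{HMP}, and the form of $\psi$ is familiar from branching random walks with decreasing variance \cite{FZ}. Espinosa Vergara and Sep\'ulveda \cite{ES} have found exceptional times with ``super-thick'' points for the additive heat equation associated with the planar Gaussian free field. Part 1 exhibits that effect for nonlinear equations with random-field solutions.

We close with notation. We write $\|\cdot\|_q$ for the norm of $L^q(\P)$, $\{\cF_t\}$ for the filtration of $\eta$, and $L\ge1$ for a Lipschitz constant of $\sigma$. The noise is a cylindrical Brownian motion on the Hilbert space $\cH$ with norm $\|\phi\|_\cH^2:=\int\phi\,(f*\phi)$. From now on $K$ is a compact box in $(0,\infty)\times\R^d$. The symbols $\lesssim$ and $\asymp$ hide constants that may depend on $d,f,\sigma,K$ and the order $q\ge2$ of a moment. The Gaussian inequalities of Borell--Sudakov--Tsirel'son, Sudakov, and Fernique can all be found in \cite{LT}.

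\section{Some facts about correlation functions}\label{sec:f}

The function $k(r)=\|p_r\|_\cH^2=(2\pi)^{-d}\int e^{-r|\xi|^2}\hat f(d\xi)$ is positive and nonincreasing. Therefore $rk(r)\le h(r)$, and $k(r)\lesssim1/r$ for bounded $r$. Let $c_d:=2^{d/2}$. Because $p_r*f$ is nonnegative definite and $p_r\le c_dp_{2r}$,
\begin{equation}\label{pf}
0\le p_r*f\le(p_r*f)(0)\le c_dk(r).
\end{equation}
Together with $2|g(y)g(y')|\le g(y)^2+g(y')^2$, this yields
\begin{equation}\label{key}
\|p_r(x-\cdot)g\|_\cH^2\le c_d\,k(r)\,P_r[g^2](x).
\end{equation}

We group the scales into blocks. For $j\ge0$, define
\[
\ep_j:=\exp(-2^j),\qquad w_j(\ep):=\sqrt{(h(\ep_j)-h(\ep))_+},\qquad\theta_j:=2^{j/2}w_j(\ep_{j+1}).
\]

\begin{lemma}\label{lem:m}
We have $\frac12\sum_{j\ge1}2^{j/2}w_j(\ep)\le m(\ep)\le\sum_{j\ge0}2^{j/2}w_j(\ep)$. Moreover, $m(0)=\infty$ if and only if $\sum_j\theta_j=\infty$. If $m(0)<\infty$, then \eqref{reg} holds.
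\end{lemma}

\begin{proof}
The integral of $r^{-1}[\log(1/r)]^{-1/2}$ over $[\ep_{j+1},\ep_j]$ is $2(\sqrt2-1)2^{j/2}$. This gives the first claim. The second follows from $\theta_j\le2^{j/2}w_j(0)\le\sum_{i\ge j}2^{(j-i)/2}\theta_i$. If $m(0)<\infty$, then $2^jh(\ep_j)\to0$, and \eqref{reg} follows from $rk(r)\le h(r)$.
\end{proof}

If $rk(r)$ is comparable to a nondecreasing function, then $rk(r)\log(1/r)\lesssim\int_r^{\sqrt r}k(s)\,ds\to0$, which is \eqref{reg}. If $d=1$, then $\sqrt r\,k(r)$ is nondecreasing, so $h(r)\lesssim\sqrt r$ and $m(0)<\infty$.

Under \eqref{model}, we have $h(r)\asymp[\log(1/r)]^{1-\alpha}$. Hence $m(0)=\infty$, \eqref{reg} holds, and $m\lesssim\psi$. Examples of \eqref{model} in every dimension $d\ge2$ are
\[
f(x)=\int_0^{1/e}\frac{p_s(x)\,s^{d/2-2}}{[\log(1/s)]^{\alpha'}}\,ds,\qquad\alpha':=\begin{cases}\alpha&\text{if }d\ge3,\\ \alpha+1&\text{if }d=2.\end{cases}
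\]
Indeed, $k(r)$ is the same integral with $p_s(x)$ replaced by $[2\pi(2r+s)]^{-d/2}$, and the substitution $s=rv$ gives its asymptotics. The functions of \cite[Section 2]{CHKK} satisfy \eqref{model} because they are radially nonincreasing, with $\hat f(\xi)\sim\mathrm{const}\cdot|\xi|^{-1}(\log|\xi|)^{-\alpha}$.

\section{Preliminary estimates}

We say that a family of events indexed by $\ep\downarrow0$ holds \emph{with overwhelming probability} (w.o.p.) if, for every $N$, the complements have probability $O(\ep^N)$, uniformly in all other parameters. This property survives intersections of $\ep^{-C}$ events.

A family of continuous random fields $Y_\ep$, each indexed by a box in a fixed bounded subset of a Euclidean space, is \emph{tame} if there are $C,c>0$ such that
\[
\|Y_\ep(v)-Y_\ep(v')\|_q\le C_q\,\ep^{-C}|v-v'|^c\qquad\text{for all }q\ge2 .
\]
In that case, by Kolmogorov's continuity theorem and Markov's inequality, for every $N$ there is an $N'$ such that w.o.p.\ $|Y_\ep(v)-Y_\ep(v')|\le\ep^N$ whenever $|v-v'|\le\ep^{N'}$. So an inequality between tame fields that holds w.o.p.\ at each point holds w.o.p.\ at all points simultaneously, up to an error $\ep^N$. We call this \emph{the net argument}.

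\subsection{Spatial averages and their temporal increments}

We use the Burkholder--Davis--Gundy inequality in the form \cite{Kh}
\begin{equation}\label{BDG}
\Big\|\int g(s,y)\,\eta(ds\,dy)\Big\|_q^2\le4q\int\big\|\,\|g(s,\cdot)\|_q\big\|_\cH^2\,ds .
\end{equation}
It gives $\|P_ru(t+\delta)(x)-P_{r+\delta}u(t)(x)\|_q^2\lesssim\delta k(r)$. Also,
\begin{equation}\label{L1}
\|p_{r+\delta}(\cdot+y)-p_r\|_{L^1(\R^d)}\lesssim\delta/r+|y|/\sqrt r .
\end{equation}
Consequently, for bounded $t,t'$ and for $r\le1$,
\begin{equation}\label{incr}
\|P_ru(t)(x)-P_ru(t')(x')\|_q^2\lesssim\min\Big\{1,\frac{|t-t'|+|x-x'|^2}{r}\Big\}.
\end{equation}

According to \cite[Theorems 1.1 and 6.4]{CKNP}, Dalang's condition implies that $u(t)$ is stationary, that $u(t,x)$ belongs to every Malliavin space $\mathbb D^{1,q}$, and that
\begin{equation}\label{Mall}
\|D_{s,y}u(t,x)\|_q\lesssim p_{t-s}(x-y)
\end{equation}
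for bounded $t$ and a.e.\ $(s,y)\in(0,t)\times\R^d$.

\begin{lemma}\label{lem:conc}
Let $H=\int w(x)\chi(x)\,dx$, where $0\le w\le p_R(x_0-\cdot)$ is non random and $R\le1$. Suppose that $\chi(x)$ is $\cF_t$-measurable and bounded in $L^q(\P)$, and that $\|D_{s',y}\chi(x)\|_q\le\Lambda\,(\nu*p_{t-s'})(x-y)$ for a probability measure $\nu$. Then, for $0<s\le t$,
\[
\|H-\E(H\mid\cF_{t-s})\|_q\lesssim\Lambda\sqrt{s/R}.
\]
\end{lemma}

\begin{proof}
By the Clark--Ocone formula, the difference is the stochastic integral of $\E(D_{s',y}H\mid\cF_{s'})$ over $(t-s,t)\times\R^d$. The $L^q(\P)$-norm of this integrand is at most $\Lambda(\nu*p_{R+t-s'})(x_0-y)$. The squared $\cH$-norm of that function is at most $\Lambda^2k(R)\lesssim\Lambda^2/R$. Now apply \eqref{BDG}.
\end{proof}

The next result says that nonlinear spatial averages of $u$ are H\"older continuous in time, no matter how rough $u$ is.

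\begin{proposition}\label{pr:holder}
Let $\phi\in C^1(\R)$ satisfy $|\phi'(c)|\le\Lambda(1+|c|)$, let $\nu$ be a signed measure of total variation at most $2$, and set $G(t,r,x):=P_r[\phi(\nu*u(t))](x)$. For $t,t'$ in a compact subset of $(0,\infty)$, $r,r'\in[\ep,1]$, and $x,x'\in\R^d$,
\[
\|G(t,r,x)-G(t',r',x')\|_q\lesssim\Lambda\ep^{-1}\big(|t-t'|^{1/6}+|r-r'|+|x-x'|\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\phi(0)=0$. The increments in $r$ and $x$ are covered by \eqref{L1}, so we fix $r,x$ and write $G(t)$. We may also assume that $\delta:=t'-t>0$ is small. Put $s:=\delta^{1/3}$. By \eqref{Mall}, the chain rule, and Lemma \ref{lem:conc},
\[
\|G(t)-\E(G(t)\mid\cF_{t-s})\|_q\lesssim\Lambda\ep^{-1/2}\delta^{1/6},
\]
and the same holds for $t'$.

Let $v$ and $v'$ solve the equation from the initial data $u(t-s)$ and $u(t'-s)$, both driven by one independent copy of $\eta$. By the Markov property, $\E(G(t)\mid\cF_{t-s})=\E(P_r[\phi(\nu*v(s))](x)\mid\eta)$, and likewise for $t'$ and $v'$. Hence the two conditional expectations differ in $L^q(\P)$ by at most $C\Lambda\sqrt{g(s)}$, where
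\[
g(a):=\sup_y\|v(a,y)-v'(a,y)\|_{2q}^2 .
\]
The function $g$ is bounded, and \eqref{BDG} and \eqref{incr} give
\[
g(a)\lesssim\sqrt{\delta/a}+\int_0^ak(a-a')g(a')\,da'\qquad(0<a\le s).
\]
Splitting at $a/2$ and using the monotonicity of $k$, we find that $\int_0^ak(a-a')\,da'/\sqrt{a'}\le5h(a)/\sqrt a$. As $h(s)$ is small, it follows that $\sup_{a\le s}\sqrt a\,g(a)\lesssim\sqrt\delta$. Thus $\sqrt{g(s)}\lesssim(\delta/s)^{1/4}=\delta^{1/6}$.
\end{proof}

\begin{proposition}\label{pr:version}
There is a version of $u$ for which $t\mapsto u(t)$ is continuous from $(0,\infty)$ into $\mathcal L:=L^2(e^{-|x|}dx)$.
\end{proposition}

\begin{proof}
By \eqref{incr} and Kolmogorov's theorem, each $P_\rho u$ has a continuous $\mathcal L$-valued version. Let
\[
G_{\rho,\rho'}(t):=\int e^{-|x|}P_1\big[(P_\rho u(t)-P_{\rho'}u(t))^2\big](x)\,dx\asymp\|P_\rho u(t)-P_{\rho'}u(t)\|_{\mathcal L}^2 .
\]
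Restrict $t$ to a compact subinterval of $(0,\infty)$. By stationarity and the $L^{2q}(\P)$-continuity of $u$, the number $\delta:=\sup_t\|G_{\rho,\rho'}(t)\|_q$ tends to $0$ as $\rho,\rho'\to0$. Proposition \ref{pr:holder} gives
\[
\|G_{\rho,\rho'}(t)-G_{\rho,\rho'}(t')\|_q\lesssim\min\{\delta,|t-t'|^{1/6}\}\le\delta^{1/2}|t-t'|^{1/12}.
\]
By Kolmogorov's theorem, $\sup_tG_{\rho,\rho'}(t)\to0$ in probability. Hence $P_\rho u$ converges in probability, locally uniformly in $t$, to a continuous $\mathcal L$-valued process $\tilde u$. For each $t$ we have $\tilde u(t)=u(t)$ in $\mathcal L$ a.s.

Redefine $u(t,x)$ as $\lim_nP_{\rho_n}\tilde u(t)(x)$ if this limit exists in $\R$, and as $1$ otherwise. If $\rho_n\downarrow0$ fast enough, this is a predictable version of $u$. By Lebesgue's differentiation theorem it equals $\tilde u(t)$ a.e., for every $t$.
\end{proof}

We use such versions of $u$ and $Z$ from now on. Define the local mean and the local standard deviation by
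\[
M(t,r,x):=P_ru(t)(x),\qquad S(t,r,x):=\big\{P_r[u(t)^2](x)-M(t,r,x)^2\big\}^{1/2}.
\]
These fields are continuous. By Proposition \ref{pr:holder}, they are tame on $\{(t,x)\in K,\ \ep^C\le r\le1\}$ for every $C$.

\subsection{Staying away from the zeros of $\sigma$}

Chen and Huang \cite{CH} have shown that, under Dalang's condition, the solution is nonnegative if its initial value is nonnegative and its coefficient vanishes at $0$. After a translation or a reflection, this shows that the solution with the Lipschitz coefficient $\sigma1_I$ takes values in $\bar I$. It therefore equals $u$. So we assume from now on that $\sigma=\sigma1_I\ge0$. Let $\mathsf d(c)$ be the distance from $c$ to $\R\setminus I$, with $\mathsf d\equiv\infty$ if $I=\R$.

\begin{proposition}\label{pr:pos}
\begin{enumerate}
\item For every $q$, $\E[\mathsf d(u(t,x))^{-q}]$ is bounded for bounded $t$.
\item Almost surely, for every $t>0$, $u(t,x)\in I$ for a.e.\ $x$. In particular, $M$ takes values in $I$.
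\item W.o.p., $\mathsf d(M(t,\ep,x))\ge\ep^{1/100}$ for all $(t,x)\in K$.
\end{enumerate}
\end{proposition}

Part 1 combines a comparison theorem of Chen and Kim with the convexity argument of Moreno Flores \cite{MF}; see also Hu and L\^e \cite{HL}.

\begin{proof}
Suppose that $a:=\inf I>-\infty$; the other endpoint is treated by reflection. By \cite[Theorem 1.5]{CK}, if two solutions have the same nonnegative initial value, and Lipschitz coefficients $\sigma_1\ge\sigma_2\ge0$ on $\R_+$ that vanish at $0$, then $\E e^{-\lambda u_1(t,x)}\ge\E e^{-\lambda u_2(t,x)}$ for all $\lambda>0$. Integration against $\lambda^{q-1}d\lambda$ gives
\[
\E[(u(t,x)-a)^{-q}]\le(1-a)^{-q}\,\E[v(t,x)^{-q}],
\]
where $v$ solves \eqref{SHE} with $\sigma(c)=Lc$.

Choose an orthonormal basis $\{\phi_i\}$ of $L^2([0,t];\cH)$ that consists of test functions. Let $\xi:=(\eta(\phi_i))_{i\le n}$ and $g(\xi):=\E(v(t,x)\mid\xi)$. Given an auxiliary Brownian motion $\mathsf w$, define the bounded variables $Y_i:=L\int_0^t(f*\phi_i(s))(x+\mathsf w_{t-s})\,ds$. The Girsanov and Feynman--Kac formulas show that
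\[
\E\big[v(t,x)e^{\lambda\cdot\xi-|\lambda|^2/2}\big]=\E_{\mathsf w}e^{\lambda\cdot Y}\qquad\text{for all }\lambda\in\R^n .
\]
Hence $g(\xi)=\E_{\mathsf w}e^{\xi\cdot Y-|Y|^2/2}$, and $\log g$ is convex.

We have $\E g=1$, and $\E g^2+\E|\nabla g|^2\lesssim1$ by \eqref{Mall}, uniformly in $n$. By the Paley--Zygmund and Markov inequalities there is a $C$ such that the Gaussian measure of $A:=\{g\ge1/2,\ |\nabla g|\le C\}$ is at least $1/C$. Convexity yields $\log g(\xi)\ge-\log2-2C\operatorname{dist}(\xi,A)$. By the Gaussian isoperimetric inequality, $\operatorname{dist}(\xi,A)$ has Gaussian tails, uniformly in $n$. Thus $\E g^{-q}\lesssim1$. Let $n\to\infty$ and apply Fatou's lemma to obtain part 1.

For part 2, take a smooth $\phi:\R\to[0,1]$ with $\phi=1$ off $I$, $\phi=0$ on $\{\mathsf d\ge\ep\}$, and $|\phi'|\le2/\ep$. By part 1, $P_1[\phi(u(t))](0)\le\ep$ w.o.p. This process is tame in $t$ by Proposition \ref{pr:holder}. Therefore, w.o.p., $P_1[1_{\R\setminus I}(u(t))](0)\le2\ep$ for all $t$ in a given compact subinterval of $(0,\infty)$. Let $\ep\downarrow0$.

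Part 3 follows from part 1, the convexity of $\mathsf d^{-q}$ on $I$, and the net argument.
\end{proof}

\section{The constant-coefficient case}\label{sec:gauss}

For $z=(T,x)$ and $r=e^{-\tau}<T$, define
\[
N_\tau(z):=P_rZ(T-r)(x)=\int_{(0,T-r)\times\R^d}p_{T-s}(x-y)\,\eta(ds\,dy).
\]
This is a Gaussian martingale in $\tau$ with $d\langle N\rangle_\tau=rk(r)\,d\tau$.

\begin{proposition}\label{pr:order}
\begin{enumerate}
\item There is a $C$ such that a.s., for all large $j$, all $z\in K$, and all $\tau\in[2^j,2^{j+1}]$,
\[
|N_\tau(z)-N_{2^j}(z)|\le C2^{j/2}w_j(e^{-\tau})+\ep_j .
\]
Consequently, $\sup_K|P_\ep Z|=O(1+m(\ep))$ a.s.
\item If $m(0)=\infty$, then for every $t>0$ and every ball $B$ there is a $c>0$ such that $\P\{\sup_BP_\ep Z(t)\ge c\,m(\ep)\}\to1$ as $\ep\downarrow0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $(\tau,z)$, the increment exceeds $C2^{j/2}w_j(e^{-\tau})$ with probability at most $2\ep_j^{C^2/2}$. Take $C$ large, use the net argument with $\tau$ rounded down, and apply the Borel--Cantelli lemma. The consequence follows from Lemma \ref{lem:m}, since $P_\ep Z(t)(x)=N_{\log(1/\ep)}(t+\ep,x)$.

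For part 2, write $w_j=w_j(\ep)$ and let $\ep<\ep_j\le t$. The canonical distance of the stationary field $P_\ep Z(t)$ satisfies
\[
\operatorname{dist}(x,x')^2\ge2w_j^2-2\int_\ep^{\ep_j}(p_{2r}*f)(x-x')\,dr .
\]
Since $1_B\lesssim p_1$, we have $\int_B(p_{2r}*f)(x-x')\,dx\lesssim1$. So a canonical ball of radius $w_j$ meets $B$ in a set of measure $O(\ep_j/w_j^2)$. If $j$ is large and $w_j\ge\ep_j^{1/4}$, it therefore takes at least $\exp(2^j/3)$ such balls to cover $B$. The other indices contribute $O(1)$ to $\sum_j2^{j/2}w_j$. Hence the entropy integral of $B$ is at least $c\,m(\ep)-C$. By Fernique's lower bound for stationary fields, so is $\E\sup_BP_\ep Z(t)$, with other constants. The variance of $P_\ep Z(t)(x)$ is bounded, so Gaussian concentration completes the proof.
\end{proof}

The remainder of this section proves the following.

\begin{proposition}\label{pr:gauss}
Theorem \ref{th:rate} holds with $P_\ep Z(t)(x)$ in place of $F(P_\ep u(t)(x))$.
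\end{proposition}

Assume \eqref{model}. Let $a(\tau):=\beta\tau^{-\alpha/2}$ and $\varrho(z,z'):=|T-T'|+|x-x'|^2$, so that $\sqrt\varrho$ is a metric. Fix $K$ and a large $\tau_0$, and set
\[
X_\tau(z):=\int_{\tau_0}^\tau\frac{dN_{\tau'}(z)}{a(\tau')}\qquad(z\in K),
\]
defined pathwise through integration by parts. This is a Gaussian martingale whose variance grows at a rate that tends to $1$.

By \eqref{incr}, $\|X_\tau(z)-X_\tau(z')\|_2^2\lesssim\tau^2e^\tau\varrho(z,z')$. The net argument shows that for each $\vartheta>0$, a.s., for all large $\ell$,
\begin{equation}\label{mod}
|X_\tau(z)-X_\tau(z')|\le1\quad\text{whenever }\tau\le\ell\text{ and }\varrho(z,z')\le e^{-(1+\vartheta)\ell}.
\end{equation}

\begin{lemma}\label{lem:cov}
Fix $\kappa\in(0,1)$ and let $Y:=X_{(1+\kappa)\ell}-X_\ell$. Then, uniformly on $K$ as $\ell\to\infty$,
\[
\Var Y(z)=\kappa\ell+o(\ell),\qquad\Cov(Y(z),Y(z'))\le\Big(\log\frac{e^{-\ell}}{\varrho(z,z')}\Big)_++o(\ell).
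\]
\end{lemma}

\begin{proof}
Only the covariance needs a proof. Write $\varrho=\varrho(z,z')$, $r=T-s=e^{-\tau}$, and $r'=T'-s=e^{-\tau'}$. The covariance is the integral of $(p_{r+r'}*f)(x-x')/[a(\tau)a(\tau')]$ over those $s$ for which $\tau,\tau'\in[\ell,(1+\kappa)\ell]$.

Let $g:=p_{r+r'}*f$. Then $g\le k(|T-T'|/2)$. Since $g$ is radially nonincreasing, also $g(y)\lesssim(p_{2|y|^2}*g)(0)\le k(|y|^2)$. Hence $g(x-x')\lesssim1/\varrho$. Because $1/a\lesssim\ell$, the times with $r\wedge r'\le\varrho/\ell^2$ contribute $O(1)$. For the other times we use $g\le\sqrt{k(r)k(r')}$ and the Cauchy--Schwarz inequality. They contribute at most $(1+o(1))\min\{\kappa\ell,(\log(\ell^2e^{-\ell}/\varrho))_+\}$.
\end{proof}

For a compact $E\subset\R^{1+d}$ and $z\in E$, let $\mathsf B(z,r):=\{z'\in E:\varrho(z,z')\le r\}$. Given $Q>0$, we call $E$ \emph{$Q$-regular} if it carries a measure that gives mass $\asymp r^Q$ to each $\mathsf B(z,r)$ with $r\le1$. In that case, for large $r/r'$, a volume count shows that $\mathsf B(z,r)$ contains at least $c(r/r')^Q$ balls $\mathsf B(z_i,r')$ at mutual $\varrho$-distance at least $r'$.

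\begin{lemma}\label{lem:hit}
If $E$ is $Q$-regular and $\gamma<\sqrt{2Q}$, then a.s.\ every translate of $E$ that lies in $K$ contains a point $z$ with $\liminf_{\tau\to\infty}X_\tau(z)/\tau\ge\gamma$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1)$, $0<\gamma'<\sqrt{2Q}$, and a small $\vartheta\in(0,\kappa/2)$. Let $Y$ be as in Lemma \ref{lem:cov}. Steps 1 and 2 are uniform over all translates of $E$ in $K$.

\medskip\noindent\textbf{Step 1. The expected maximum.}
Consider a ball of radius $r_0:=e^{-(1+2\vartheta)\ell}$. Fix $n$ and put $\Lambda:=(\kappa-2\vartheta)\ell/(n+1)$. Inside the ball, build a tree of nested balls of depth $n$. The balls at depth $i$ have radius $r_0e^{-i\Lambda}$, siblings are at least that far apart, and each parent has $b=\lfloor ce^{Q\Lambda}\rfloor$ children.

Let $z,z'$ be the centers of two leaves whose last common ancestor has depth $i<n$. By Lemma \ref{lem:cov},
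\[
\E|Y(z)-Y(z')|^2\ge2(n-i)\Lambda-o(\ell).
\]
By the Sudakov--Fernique inequality, the expected maximum of $Y$ is at least that of a branching random walk on this tree with independent Gaussian steps of variance $(1-o(1))\Lambda$. Choosing the best child at each step bounds the latter from below by $(1-o(1))n\sqrt{2\Lambda\log b}$. Since $n$ is arbitrary, the expected maximum of $Y$ over our ball is at least $\sqrt{2Q}(\kappa-2\vartheta)\ell-o(\ell)$.

\medskip\noindent\textbf{Step 2. Concentration.}
A ball of radius $e^{-(1+\vartheta)\ell}$ contains $b_0\to\infty$ balls of radius $r_0$ that are $r_0$ apart. Let $H$ be the average of the maxima of $Y$ over these balls. Then $H$ is the supremum of the Gaussian variables $b_0^{-1}\sum_iY(z_i)$, with one point $z_i$ in each ball. By Lemma \ref{lem:cov}, their variances are at most $3\vartheta\ell$ for large $\ell$. Therefore
\[
\P\{H<\E H-\vartheta^{1/3}\ell\}\le\exp(-\vartheta^{-1/3}\ell/6).
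\]
If $\vartheta$ is small enough, it follows that the maximum of $Y$ over a ball of radius $e^{-(1+\vartheta)\ell}$ exceeds $\gamma'\kappa\ell+2$, except with probability $e^{-10(d+2)\ell}$.

\medskip\noindent\textbf{Step 3. Iteration.}
Let $\ell_n:=(1+\kappa)^n$ and $Y_n:=X_{\ell_{n+1}}-X_{\ell_n}$. Take $\varrho$-nets of mesh $e^{-3\ell_n}$ in $E$ and in the set of admissible translations. There are $O(e^{3(d+2)\ell_n})$ pairs of net points. By Step 2, the Borel--Cantelli lemma, and \eqref{mod}, the following holds a.s.\ for all large $n$. For every admissible translate $E'$ and every $z_n\in E'$, there is a $z_{n+1}\in E'$ with
\[
\varrho(z_n,z_{n+1})\le4e^{-(1+\vartheta)\ell_n},\qquad Y_n(z_{n+1})\ge\gamma'(\ell_{n+1}-\ell_n).
\]
The resulting sequence converges to some $z\in E'$, and $\varrho(z_{n+1},z)\lesssim e^{-(1+\vartheta)\ell_{n+1}}$. By \eqref{mod}, $Y_n(z)\ge Y_n(z_{n+1})-2$ for large $n$. Hence $X_{\ell_n}(z)\ge\gamma'\ell_n-O(n)$.

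Finally, the reflection principle on a net of mesh $e^{-3\ell_n}$, together with \eqref{mod}, shows that a.s.\ $|X_\tau-X_{\ell_n}|\le C\sqrt\kappa\,\ell_n$ on $K$ for all large $n$ and all $\tau\in[\ell_n,\ell_{n+1}]$. Here $C$ depends only on $d$. Thus $\liminf X_\tau(z)/\tau\ge\gamma'/(1+\kappa)-C\sqrt\kappa$, which exceeds $\gamma$ for suitable $\gamma'$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:gauss}]
By Parseval's identity, $P_rZ(T)(x)-N_\tau(T,x)$ has variance at most
\[
\int_r^{2r}k(s)\,ds+\frac1{(2\pi)^d}\int\frac{e^{-r|\xi|^2}(1-e^{-r|\xi|^2/2})^2}{|\xi|^2}\,\hat f(d\xi)\le2rk(r)=o(1/\tau).
\]
By the net argument, this difference a.s.\ stays bounded on $K$. So we may study $N_\tau(t,x)$ instead. Next,
\[
N_\tau=N_{\tau_0}+a(\tau)X_\tau+\int_{\tau_0}^\tau|a'(\tau')|X_{\tau'}\,d\tau' .
\]
Therefore, a bound $X_\tau\le\gamma\tau+O(1)$ that is uniform on a subset of $K$ implies $N_\tau\le\gamma\psi(e^{-\tau})+O(1)$ uniformly on that subset. The same is true for lower bounds. By monotonicity, it suffices to treat countably many $\gamma$, $B$, and $K$.

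\emph{Upper bounds.} Let $\gamma,\vartheta>0$. For each integer $n$, cover $K$ by $O(e^{(1+\vartheta)(d+2)n/2})$ boxes of $\varrho$-diameter at most $e^{-(1+\vartheta)n}$. Mark a box if $\max_{\tau\le n}X_\tau>\gamma(n-1)-1$ at its center. This has probability at most $e^{-\gamma^2n/2+o(n)}$. By \eqref{mod} and the preceding paragraph, if $\overline\Gamma(t,A)>\gamma$ and $\{t\}\times A\subset K$, then $\{t\}\times A$ meets a marked box for infinitely many $n$.

If $\gamma^2>(1+\vartheta)(d+2)$, then a.s.\ only finitely many boxes are marked. Otherwise, since the time sides of the boxes have length at most $e^{-(1+\vartheta)n}$, a first-moment estimate bounds the dimension of the set of such $t$ by $\frac12(d+2-\gamma^2/(1+\vartheta))$.

For fixed $t$, only $O(e^{(1+\vartheta)dn/2})$ boxes matter, and their spatial diameters are at most $e^{-(1+\vartheta)n/2}$. The same estimate gives $\overline\Gamma(t,B)^2\le(1+\vartheta)d$, and the bound $d-\gamma^2/(1+\vartheta)$ for the spatial dimension. Let $\vartheta\downarrow0$.

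\emph{Lower bounds.} We use test sets, as in the codimension method of \cite{KPX}. Let $U\subset B$ be a closed cube. The set $\{0\}\times U$ is $(d/2)$-regular. So Lemma \ref{lem:hit} gives $\underline\Gamma(t,B)\ge\sqrt d$ for all $t>0$.

Let $A:=\{t:\underline\Gamma(t,B)>\gamma\}$, and let $E_1\subset[0,1]$ be a self-similar Cantor set of dimension $s\in(\gamma^2-d,1)$. Then $E_1\times U$ is $(s+d/2)$-regular, and $2s+d>\gamma^2$ is all that Lemma \ref{lem:hit} requires; so we may, and do, allow any $s\in((\gamma^2-d)/2,1)$. By that lemma, $A$ meets $t+E_1$ for every $t>0$. In other words, $A-E_1\supset(0,\infty)$. The upper box dimension of $E_1$ is $s$, so the product inequality \cite[Chapter 7]{Fal} yields
\[
1=\dim(A-E_1)\le\dim(A\times E_1)\le\dim A+s .
\]
Let $s\downarrow(\gamma^2-d)/2$ to finish part 1. For part 2, use $\{0\}\times E_2$ instead, where $E_2\subset\R^d$ is a small self-similar Cantor set of dimension $s\in(\gamma^2,d)$. This set is $(s/2)$-regular, and the same reasoning gives the lower bound $d-s$.

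The statements for $-Z$ follow by symmetry.
\end{proof}

\section{Uniform linearization}\label{sec:lin}

In this section we assume \eqref{reg}. For $z=(T,x)\in K$ and small $r=e^{-\tau}$, write
\[
M_\tau(z):=M(T-r,r,x)=1+\int_{(0,T-r)\times\R^d}p_{T-s}(x-y)\sigma(u(s,y))\,\eta(ds\,dy)
\]
and $S_\tau(z):=S(T-r,r,x)$. Our goal is the following.

\begin{proposition}\label{pr:block}
For every $\vartheta>0$, a.s., for all large $j$, all $z\in K$, and all $\tau\in[2^j,2^{j+1}]$,
\[
\big|F(M_\tau)-F(M_{2^j})-(N_\tau-N_{2^j})\big|\le\vartheta\,2^{j/2}w_j(e^{-\tau})+\ep_j .
\]
\end{proposition}

This will follow from It\^o's formula once we know that $S_\tau=o(\sigma(M_\tau))$ uniformly on $K$.

\subsection{Hermite coordinates}

Let $\{e_i\}$ be the orthonormal Hermite polynomials for the standard Gaussian measure on $\R^d$, with $e_0=1$. Put
\[
\lambda_i:=\tfrac12\deg e_i,\qquad\phi_i^r(y):=p_r(y-x)\,e_i\big((y-x)/\sqrt r\big).
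\]
Up to a constant factor, $\phi_i^r$ is $r^{\lambda_i}$ times a derivative of $p_r(\cdot-x)$. Hence
\begin{equation}\label{Mehler}
P_{r-r'}\phi_i^{r'}=(r'/r)^{\lambda_i}\phi_i^r\qquad\text{for }r'<r .
\end{equation}
The coordinates $U_i(\tau):=\int\phi_i^r\,u(T-r)$ satisfy $U_0=M_\tau$ and $\sum_{i\ne0}U_i^2=S_\tau^2$. By the mild equation and \eqref{Mehler}, for $\tau\ge n$,
\begin{equation}\label{OU}
U_i(\tau)=e^{-\lambda_i(\tau-n)}U_i(n)+\int_n^\tau e^{-\lambda_i(\tau-\tau')}\langle g_i(\tau'),dW_{\tau'}\rangle_\cH .
\end{equation}
Here $g_i(\tau):=\sqrt r\,\phi_i^r\,\sigma(u(T-r))$, and $W$ is the cylindrical Brownian motion obtained from $\eta$ by the time change $s=T-e^{-\tau}$. Let $\rho>0$ and $r':=re^{-\rho}$. By \eqref{Mehler}, Parseval's identity for the basis $\{e_i\}$, and \eqref{key},
\begin{equation}\label{HS}\begin{split}
\sum_ie^{-2\lambda_i\rho}\|g_i(\tau)\|_\cH^2&=r\int p_{r'}(y-x)\,\|p_{r-r'}(y-\cdot)\sigma(u(T-r))\|_\cH^2\,dy\\
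&\le c_d\,rk(r-r')\,[\sigma(M_\tau)+LS_\tau]^2 .
\end{split}\end{equation}

We need a tail bound for \eqref{OU} that is governed by $rk(r)$ and not by the much larger quantity $h(r)$. The next lemma provides one. Its Cauchy--Schwarz step is akin to admissibility estimates for analytic semigroups \cite{LM}.

\begin{lemma}\label{lem:tail}
Let $\lambda_i>0$ and $\tau>0$. Suppose that the predictable $\cH$-valued processes $g_i$ satisfy
\[
\sum_ie^{-2\lambda_i\rho}\|g_i(s)\|^2_\cH\le\frac{A_1}{\rho}\quad\text{for all }\rho,s,\qquad\int_0^\tau\sum_ie^{-2\lambda_i(\tau-s)}\|g_i(s)\|_\cH^2\,ds\le A_2,
\]
with non random $A_1,A_2$. Let $V_i(s):=\int_0^se^{-\lambda_i(\tau-s')}\langle g_i(s'),dW_{s'}\rangle_\cH$. Then for all $y>0$,
\[
\P\Big\{\sum_iV_i(\tau)^2>3A_2+y\Big\}\le e^{-y/(64A_1)} .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that there are finitely many indices. Let $\kappa_i(\rho):=(\lambda_i/\rho)^{1/2}e^{-\lambda_i\rho}$, whose integral over $(0,\infty)$ is $\sqrt\pi$. Let $c_i(s):=1+\int_0^{\tau-s}\kappa_i(\rho)\,d\rho\in[1,3]$. It\^o's formula for $\sum_ic_iV_i^2$ gives
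\[
\sum_iV_i(\tau)^2+\mathcal E\le3A_2+\mathcal M,
\]
where
\[
\mathcal E:=\int_0^\tau\sum_i\kappa_i(\tau-s)V_i(s)^2\,ds,\qquad\mathcal M:=2\sum_i\int_0^\tau c_iV_i\,dV_i .
\]
Since $\lambda^{-1/2}=\int_0^\infty(\pi v)^{-1/2}e^{-\lambda v}\,dv$, the first hypothesis implies that
\[
\sum_i\frac{e^{-2\lambda_i\rho}}{\kappa_i(\rho)}\|g_i\|_\cH^2=\int_0^\infty\sqrt{\frac{\rho}{\pi v}}\sum_ie^{-\lambda_i(\rho+v)}\|g_i\|_\cH^2\,dv\le\int_0^\infty\sqrt{\frac{\rho}{\pi v}}\,\frac{2A_1\,dv}{\rho+v}=2\sqrt\pi A_1 .
\]
By the Cauchy--Schwarz inequality, $\langle\mathcal M\rangle\le72\sqrt\pi A_1\mathcal E\le128A_1\mathcal E$. Thus
\[
\sum_iV_i(\tau)^2\le3A_2+\mathcal M-\frac{\langle\mathcal M\rangle}{128A_1}.
\]
Apply Markov's inequality to $\exp(\theta\mathcal M-\frac12\theta^2\langle\mathcal M\rangle)$ with $\theta=1/(64A_1)$.
\end{proof}

\subsection{The solution is flat at small scales}

Let $\ep=\ep_j$ and $\ell=2^j$, and put $\Sigma_\tau:=\sigma(M_\tau)+\ep^{1/20}$.

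\begin{lemma}\label{lem:flat}
Fix $\delta\in(0,1)$. W.o.p., for all $z\in K$ and $\tau\in[\ell,2\ell]$,
\[
S_\tau\le3\delta\Sigma_\tau,\qquad\Sigma_\tau\ge\ep^{1/100}\Sigma_\ell,\qquad|M_\tau-M_\ell|\le\ep^{-1/100}\Sigma_\ell .
\]
\end{lemma}

\begin{proof}
Fix $z$ and a small $\vartheta>0$ that depends only on $\delta$ and $L$. Let $Y_\tau:=\Sigma_\tau+LS_\tau$.

\medskip\noindent\textbf{Step 1. One unit of time.}
We claim that w.o.p., for all integers $n\in[\ell/2,2\ell]$ and all $\tau\in[n,n+1]$,
\begin{equation}\label{step}
S_\tau\le e^{-(\tau-n)/2}S_n+\vartheta Y_n,\qquad|M_\tau-M_n|\le\vartheta Y_n .
\end{equation}
Let $\zeta:=(n+1)\wedge\inf\{\tau\ge n:Y_\tau\ge2Y_n\}$. By \eqref{reg}, $a_\ep:=\sup_{r\le\sqrt\ep}rk(r)=o(1/\ell)$. We apply Lemma \ref{lem:tail} on $[n,\tau]$ to the processes $g_i1_{[n,\zeta]}/Y_n$ with $i\neq0$.

By \eqref{HS}, its hypotheses hold with $A_1=8c_da_\ep$ and $A_2=4c_dh(\sqrt\ep)$. Indeed, for $\rho\le1$ we have $rk(r-r')\le2a_\ep/\rho$. For $\rho>1$ we use the case $\rho=1$, together with $\lambda_i\ge\frac12$ and $e^{1-\rho}\le1/\rho$. In addition, the martingale $(M_{\tau\wedge\zeta}-M_n)/Y_n$ has quadratic variation at most $4c_da_\ep$, by \eqref{key}.

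Now $A_2\to0$ and $\ell A_1\to0$. So for each fixed $\tau$, \eqref{OU} shows that w.o.p.\ either $\tau>\zeta$, or \eqref{step} holds with $\vartheta/2$ in place of $\vartheta$. Since $Y_n\ge\ep^{1/20}$, the net argument with $\tau$ rounded down gives \eqref{step} for all $\tau\in[n,\zeta]$. But then $Y_\zeta\le(1+2L\vartheta)Y_n<2Y_n$. Hence $\zeta=n+1$, which proves the claim.

\medskip\noindent\textbf{Step 2. Iteration.}
Call $n$ \emph{good} if $S_n\le\delta\Sigma_n$. If $n$ is good, then $Y_n\le2L\Sigma_n$. So for $\tau\in[n,n+1]$,
\[
|M_\tau-M_n|\le2L\vartheta\Sigma_n,\qquad\Big|\frac{\Sigma_\tau}{\Sigma_n}-1\Big|\le2L^2\vartheta,\qquad S_\tau\le\big(e^{-(\tau-n)/2}\delta+2L\vartheta\big)\Sigma_n .
\]
As $\vartheta$ is small, $S_\tau\le2\delta\Sigma_\tau$ on $[n,n+1]$, and $n+1$ is good.

If $n$ is not good, then $Y_n\le(L+1/\delta)S_n$, and therefore $S_{n+1}\le e^{-1/3}S_n$. Since $S$ has bounded moments, $S_{\ell/2}\le\ep^{-1/20}$ w.o.p. If no $n\in[\ell/2,\ell)$ is good, then $S_\ell\le\ep^{1/6-1/20}\le\delta\ep^{1/20}$. So in every case $\ell$ is good, and hence so are all integers in $[\ell,2\ell]$.

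For small $\vartheta$ we conclude that, on $[\ell,2\ell]$,
\[
S_\tau\le2\delta\Sigma_\tau,\qquad\ep^{1/200}\le\Sigma_\tau/\Sigma_\ell\le\ep^{-1/200},\qquad|M_\tau-M_\ell|\le\ell\ep^{-1/200}\Sigma_\ell .
\]
The net argument in $z$ completes the proof.
\end{proof}

Next we show that the term $\ep^{1/20}$ in $\Sigma$ can be ignored, however fast $\sigma$ decays at the ends of $I$.

\begin{lemma}\label{lem:low}
Almost surely, for all large $j$, we have $\sigma(M_\tau(z))\ge\ep_j^{1/20}$ for all $z\in K$ and $\tau\in[2^j,2^{j+1}]$.
\end{lemma}

\begin{proof}
Almost surely there is a $j_0$ such that, for all $j\ge j_0$, the conclusion of Lemma \ref{lem:flat} holds with $\delta=1/2$, and $\mathsf d(M_{2^j})\ge\ep_j^{1/100}$ on $K$ (Proposition \ref{pr:pos}). We take $j_0$ large, and consider the relatively open sets
\[
O_j:=\{z\in K:\sigma(M_{2^j}(z))>\ep_j^{1/30}\}\qquad(j\ge j_0).
\]
If $z\in O_j$ and $\tau\in[2^j,2^{j+1}]$, then
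\[
\sigma(M_\tau(z))\ge\ep_j^{1/100+1/30}-\ep_j^{1/20}\ge\ep_j^{1/20}>\ep_{j+1}^{1/30}.
\]
In particular, $O_j\subset O_{j+1}$. By compactness, it remains to show that the $O_j$ cover $K$.

Suppose that $z$ lies in none of them. Then $|M_{2^{j+1}}(z)-M_{2^j}(z)|\le2\ep_j^{1/30-1/100}$ for all $j\ge j_0$. So $M_{2^j}(z)$ converges, and its limit is a zero of $\sigma$. It follows that $\mathsf d(M_{2^j}(z))\le\ep_j^{1/50}$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:block}]
Fix $\delta\in(0,1)$ and $z$. Let $\zeta$ be the first $\tau\ge\ell$ at which $S_\tau\ge7\delta\sigma(M_\tau)$. The continuous martingale $M_\tau$ stays in $I$. There $F'=1/\sigma$ is locally Lipschitz, and $|F''|\le L/\sigma^2$ a.e. By It\^o's formula, the quantity to be estimated equals
\[
\int_{(T-\ep,T-r)\times\R^d}p_{T-s}(x-y)\Big[\frac{\sigma(u(s,y))}{\sigma(M(s,T-s,x))}-1\Big]\eta(ds\,dy)+\frac12\int_\ell^\tau F''(M_{\tau'})\,d\langle M\rangle_{\tau'} .
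\]
Stop both terms at $\zeta$ and use \eqref{key}. The first has quadratic variation at most $49c_dL^2\delta^2w_j(r)^2$, and the second is $O(w_j(r)^2)$. So for large $j$, the stopped sum exceeds $\vartheta2^{j/2}w_j(r)$ in modulus with probability at most $2\ep^{c\vartheta^2/\delta^2}$, where $c=c(d,L)>0$.

Take a net of points $(\tau,z)$ of polynomial size that is so fine that, w.o.p., $M$ and $N$ vary by at most $\ep^2$ on each of its cells. This net does not depend on $\delta$. If $\delta$ is small enough, then a.s.\ the stopped bound holds at all net points for all large $j$. By Lemmas \ref{lem:flat} and \ref{lem:low}, $S_\tau\le6\delta\sigma(M_\tau)$ on $K$ for all large $\tau$, so the stopping has no effect.

Finally, pass from a general point to a net point, rounding $\tau$ down. By Lemma \ref{lem:low}, this changes $F(M)$ by at most $2\ep^{2-1/20}$. The total error is less than $\ep$.
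\end{proof}

\section{Steering the local averages}

Theorem \ref{th:all} does not assume \eqref{reg}, and it needs a different argument. We show that wherever $u(t)$ is flat, there is a smaller region nearby where it is flat again, at a slightly different height of our choice.

Fix a compact interval $J\subset I$ and a small constant $\mu_0=\mu_0(d,L)>0$. In this section constants may depend on $J$. Let $j$ be large, and set
\[
\ep:=\ep_j,\qquad R:=\ep^{1/20},\qquad\omega=\omega_j:=\sqrt{h(\ep)}+\ep^{1/100}.
\]
Let $\mu$ be a non random number with $|\mu|\le\mu_0\wedge(\theta_j/8)$.

\begin{lemma}\label{lem:tilt}
There is a constant $C_1\ge1$ with the following property. Let $t\ge\ep$, $y\in\R^d$, $c\in J$, $\delta\in[0,2]$, and $s_0:=t+\ep^3-\ep$. On the event $A_y:=\{P_\ep[(u(s_0)-c)^2](y)\le4\delta^2\}$, the conditional probability given $\cF_{s_0}$ that
\begin{equation}\label{success}
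|M(t,\ep^3,y)-c-\sigma(c)\mu|\le C_1(\delta+\omega+\mu^2)\quad\text{and}\quad S(t,\ep^3,y)^2\le C_1\omega^2
\end{equation}
is at least $\frac14\ep^{1/100}$.
\end{lemma}

\begin{proof}
Let $T:=t+\ep^3$, $v:=h(\ep)-h(\ep^2)=2^{-j}\theta_j^2$, and $\lambda:=\mu/v$. The Gaussian variable
\[
\xi:=\int_{(T-\ep,T-\ep^2)\times\R^d}p_{T-s}(y-y')\,\eta(ds\,dy')
\]
has variance $v$ and is independent of $\cF_{s_0}$. Define $d\Q:=e^{\lambda\xi-\lambda^2v/2}d\P$. Under $\Q$, the noise $\eta$ is the sum of a noise with the original law and the drift
\[
b(s,y'):=\lambda\,(p_{T-s}*f)(y-y')\,1_{(T-\ep,T-\ep^2)}(s).
\]
By \eqref{pf} and the semigroup property,
\begin{equation}\label{drift}
\int\|b(s)\|_\infty\,ds\le c_d|\mu|,\qquad\int P_{T-s}[b(s)](y)\,ds=\mu .
\end{equation}

Let $A\in\cF_{s_0}$ be a subset of $A_y$ of positive probability, and write $\mathsf E:=\E_\Q(\,\cdot\mid A)$. Define
\[
g^2:=\sup_{s\in[s_0,t]}\mathsf E\,P_{T-s}[(u(s)-c)^2](y)<\infty .
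\]
Write the mild equation for $u(s)-c$ from time $s_0$, and take the norm that appears in the definition of $g$. The initial term contributes at most $2\delta$, by Jensen's inequality. The stochastic integral contributes at most $C\sqrt{h(\ep)}(1+g)$, by \eqref{key}. The drift contributes at most $c_d|\mu|(\sigma(c)+Lg)$, by \eqref{drift}. Since $h(\ep)$ and $\mu_0$ are small, we obtain $g\lesssim\delta+\omega+|\mu|$.

Now apply $P_{T-t}$ to the mild equation at time $t$, and evaluate at $y$. By \eqref{drift}, the drift term equals
\[
\sigma(c)\mu+\int P_{T-s}\big[b(s)\{\sigma(u(s))-\sigma(c)\}\big](y)\,ds .
\]
Therefore,
\[
\mathsf E|M(t,\ep^3,y)-c-\sigma(c)\mu|\lesssim\delta+\omega+|\mu|g\lesssim\delta+\omega+\mu^2 .
\]
There is no drift after time $T-\ep^2$. By \eqref{Mehler}, the heat flow from time $T-\ep^2$ to time $T-\ep^3$ multiplies the local variance by at most $\ep$. Hence
\[
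\mathsf E\,S(t,\ep^3,y)^2\lesssim\ep g^2+h(\ep)\lesssim\omega^2 .
\]

By Markov's inequality, \eqref{success} has $\Q(\,\cdot\mid A)$-probability at least $3/4$ if $C_1$ is large. The event $\{\lambda\xi\le\lambda^2v\}$ has $\Q(\,\cdot\mid A)$-probability at least $1/2$. On that event, $d\P/d\Q\ge e^{-\mu^2/(2v)}\ge\ep^{1/100}$. Since $\Q(A)=\P(A)$, the lemma follows.
\end{proof}

\begin{proposition}\label{pr:steer}
There is a constant $C$ such that the following holds w.o.p. For every $(t,x)\in K$ with $c:=M(t,R,x)\in J$ and $S(t,R,x)\le1$, there is a point $y$ with $|y-x|\le C\sqrt R$,
\[
S(t,\ep^3,y)\le C\omega,\quad\text{and}\quad|M(t,\ep^3,y)-c-\sigma(c)\mu|\le C\big(S(t,R,x)+\omega+\mu^2\big).
\]
\end{proposition}

\begin{proof}
First fix a non random $(t,x,c,\delta)\in K\times J\times[0,2]$. Choose a smooth cutoff $\chi(y)\in[0,1]$, a function of $M(t,\ep^3,y)$ and $S(t,\ep^3,y)^2$, that equals $1$ when \eqref{success} holds and vanishes unless \eqref{success} holds with $2C_1$ in place of $C_1$. Its gradient can be taken to be $O(\omega^{-2})=O(\ep^{-1/50})$. Let
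\[
H:=\int_{|y-x|\le2\sqrt{dR}}p_R(x-y)\chi(y)\,dy .
\]
By \eqref{Mall} and Lemma \ref{lem:conc},
\[
\|H-\E(H\mid\cF_{s_0})\|_q\lesssim\ep^{-1/50}\sqrt{\ep/R}\le\ep^{2/5}.
\]

Consider the event $A^*:=\{P_{R+\ep}[(u(s_0)-c)^2](x)\le\delta^2\}$. On $A^*$, two applications of Markov's inequality show that the points $y$ in the domain of integration for which $A_y$ occurs have $p_R(x-\cdot)$-mass at least $1/2$. By Lemma \ref{lem:tilt}, $\E(H\mid\cF_{s_0})\ge\frac18\ep^{1/100}$ on $A^*$. So, w.o.p., $A^*$ implies $H>0$.

By Proposition \ref{pr:holder}, the difference between $P_{R+\ep}[(u(s_0)-c)^2](x)$ and $P_R[(u(t)-c)^2](x)$ is $O(\ep^{1/6-1/20})$ in every $L^q(\P)$. Hence it is at most $\omega^2/2$ w.o.p. We have shown that, w.o.p.,
\[
P_R[(u(t)-c)^2](x)\le\delta^2-\tfrac12\omega^2\quad\Longrightarrow\quad\chi(y)>0\text{ for some }y\text{ with }|y-x|\le2\sqrt{dR}.
\]

Now take a fine polynomial net of $K\times J\times[0,2]$. Given $(t,x)$ as in the statement, apply the implication at a net point whose first three coordinates are next to $(t,x,M(t,R,x))$, and whose last coordinate satisfies $\omega\le\delta-S(t,R,x)\le2\omega$. Since $M$ and $S$ are tame, the premise holds at that net point, and the conclusion transfers back to $(t,x)$.
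\end{proof}

\section{Proof of Theorems \ref{th:all}, \ref{th:lin}, and \ref{th:rate}}

\begin{proof}[Proof of Theorem \ref{th:all}]
We first choose indices $j_n$ with $j_{n+1}\ge j_n+6$, and numbers $\mu_n\in(0,\theta_{j_n}/8]$, such that
\begin{equation}\label{mu}
\mu_n\to0,\qquad\omega_{j_n}=o(\mu_n),\qquad\sum_n\mu_n=\infty .
\end{equation}
If $\limsup_j\theta_j>0$, take a subsequence along which $\theta_{j_n}$ is bounded below and $\omega_{j_n}\le n^{-2}$, and let $\mu_n$ be a small multiple of $1/n$. If $\theta_j\to0$, then $h(\ep_j)=\sum_{i\ge j}2^{-i}\theta_i^2\lesssim2^{-j}$, so $\omega_j\lesssim2^{-j/2}$. In that case, discard the indices with $\theta_j<2^{-j/4}$. By Lemma \ref{lem:m}, the sum of the remaining $\theta_j$ diverges along some residue class modulo $6$. Use those indices, with $\mu_n:=\theta_{j_n}/8$.

We work on an event of probability one on which part 2 of Proposition \ref{pr:pos} holds, and on which the conclusion of Proposition \ref{pr:steer} holds with $j=j_n$ and $\mu=\pm\mu_n$ for all large $n$. We require the latter for every $K$ and $J$ in countable exhausting families. The rest of the argument is deterministic.

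Fix $t>0$, an open ball $B$, and a target $c^\circ\in I$. By Lebesgue's differentiation theorem, there is an $x_*\in B$ such that $M(t,r,x_*)\to c_*\in I$ and $S(t,r,x_*)\to0$ as $r\downarrow0$. We assume that $c_*\le c^\circ$; otherwise we use $-\mu_n$ in place of $\mu_n$. Choose $K\supset\{t\}\times B$, a small $\rho>0$, and $J\supset[c_*-\rho,c^\circ+\rho]$.

Let $R_n:=\ep_{j_n}^{1/20}$. Starting from $x_{n_0}:=x_*$ with $n_0$ large, we construct points $x_n\in B$. Write $c_n:=M(t,R_n,x_n)$ and $s_n:=S(t,R_n,x_n)$. Suppose that $c_n\in J$ and $s_n\le1$, and let $y$ be the point given by Proposition \ref{pr:steer}. Put $r:=\ep_{j_n}^3$, and note that $r>R_{n+1}$. By the semigroup property and Markov's inequality, there is an $x_{n+1}$ within $2\sqrt{dr}$ of $y$ such that
\[
s_{n+1}^2+\big(c_{n+1}-M(t,r,y)\big)^2=P_{R_{n+1}}\big[(u(t)-M(t,r,y))^2\big](x_{n+1})\le2S(t,r,y)^2 .
\]
Consequently, $|x_{n+1}-x_n|\lesssim\sqrt{R_n}$, $s_{n+1}\lesssim\omega_{j_n}$, and
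\[
|c_{n+1}-c_n-\sigma(c_n)\mu_n|\lesssim s_n+\omega_{j_n}+\mu_n^2 .
\]

Continue until $c_n\ge c^\circ-\rho$. If $n_0$ is large enough, then throughout the construction the points $x_n$ stay close to $x_*$, we have $s_n\le\rho$ and $|c_{n+1}-c_n|\le\rho$, and by \eqref{mu},
\[
c_n\ge c_{n_0}-Cs_{n_0}+\tfrac12\min_J\sigma\sum_{i=n_0}^{n-1}\mu_i\ge c_*-\rho .
\]
So the construction can always be continued. Since $\sum\mu_i=\infty$, it stops at some $n$, and then $|c_n-c^\circ|\le\rho$. Thus $P_{R_n}[(u(t)-c^\circ)^2](x_n)\le2\rho^2$.

The set $\{|u(t)-c^\circ|\le2\rho\}$ therefore has $p_{R_n}(x_n-\cdot)$-mass at least $1/2$, while $B$ has mass at least $3/4$. Their intersection has positive Lebesgue measure. As $\rho$ is arbitrary, $c^\circ$ belongs to the essential range of $u(t)$ on $B$. That range is closed, and it is contained in $\bar I$ by Proposition \ref{pr:pos}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:lin} and \ref{th:rate}]
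Sum the bounds of Proposition \ref{pr:block} over the blocks and use Lemma \ref{lem:m}. For every $\vartheta>0$, almost surely,
\[
\sup_K|F(M_\tau)-N_\tau|\le2\vartheta\,m(e^{-\tau})+O(1).
\]
Since $P_\ep u(t)(x)=M_{\log(1/\ep)}(t+\ep,x)$, and similarly for $Z$, this proves Theorem \ref{th:lin}.

Under \eqref{model}, Theorem \ref{th:lin} applies and $m\lesssim\psi$. So Theorem \ref{th:rate} follows from Proposition \ref{pr:gauss}.
\end{proof}

It remains to justify our remarks about the hypotheses. If $m(0)<\infty$, then \eqref{reg} holds and $\sum_j\theta_j<\infty$. By Propositions \ref{pr:order} and \ref{pr:block}, $F(M_\tau)$ a.s.\ converges uniformly on every $K$. Hence $P_\ep u$ converges locally uniformly, and the limit is a continuous version of $u$. So the hypothesis of Theorem \ref{th:all} is necessary. Our last result concerns \eqref{reg}.

\begin{proposition}\label{pr:counter}
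Let $d=3$ and $\sigma(c)=c$, and suppose that $g(r)\to\infty$ as $r\downarrow0$. There is a correlation function that satisfies Dalang's condition, $m(0)=\infty$, and $rk(r)\log(1/r)\le g(r)$ for small $r$, but for which \eqref{lin} fails almost surely.
\end{proposition}

\begin{proof}
Choose $r_n=e^{-\ell_n}$ such that $r_{n+1}\le r_n^2$, $\ell_n\ge8^n$, and $g\ge5^n$ on $(0,\sqrt{r_n}]$. Let $b_n:=4^n/\ell_n$ and $f:=\sum_nb_nr_n^{1/2}p_{2r_n}$. Then $k=\sum_nk_n$, where $k_n(r):=b_nr_n^{1/2}[4\pi(r+r_n)]^{-3/2}$. We have
\[
\int_0^rk_n(s)\,ds\asymp b_n\min(1,r/r_n),\qquad\int_r^\infty k_n(s)\,ds\lesssim b_n\sqrt{r_n/r}.
\]
Dalang's condition holds because $\sum b_n<\infty$. Also, $m(0)\gtrsim\sqrt{b_n\ell_n}=2^n$ for all $n$, so $m(0)=\infty$. By the subadditivity of the square root,
\[
m(r_n)\lesssim\sum_{i\le n}\sqrt{b_i\ell_i}+\sum_{i>n}\sqrt{b_i\ell_n}\,(r_i/r_n)^{1/4}\lesssim2^n .
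\]
Next, $rk_n(r)\log(1/r)$ is $O(4^n)$ for all $r<1$, and $O(4^nr_n^{1/4})$ for $r\ge\sqrt{r_n}$. Hence $rk(r)\log(1/r)\lesssim4^n$ on $(\sqrt{r_{n+1}},\sqrt{r_n}]$, which gives the required bound.

The stationary Gaussian field $G_n:=(P_{r_n}-P_{2r_n})Z(1)$ has bounded variance. Its spectral density is $\gtrsim b_nr_n^{3/2}$ on $\{1\le\sqrt{r_n}|\xi|\le2\}$. So $\E|G_n(x)-G_n(x')|^2\gtrsim b_n$ whenever $|x-x'|\ge\sqrt{r_n}$. Sudakov's inequality and Gaussian concentration show that, a.s., $\sup_{[0,1]^3}G_n\gtrsim\sqrt{b_n\ell_n}\gtrsim m(r_n)$ for all large $n$.

On the other hand, $F=\log$, $u\ge0$, and $p_r\le c_3p_{2r}$. Therefore,
\[
F(P_{r_n}u(1))-F(P_{2r_n}u(1))\le\log c_3\qquad\text{everywhere}.
\]
These two facts are incompatible with \eqref{lin}.
\end{proof}

We do not know whether \eqref{lin} holds when $rk(r)\log(1/r)$ is merely bounded.

\begin{thebibliography}{99}\small
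\bibitem{CH} L. Chen and J. Huang, Comparison principle for stochastic heat equation on $\R^d$, \emph{Ann. Probab.} \textbf{47} (2019).
\bibitem{CHKK} L. Chen, J. Huang, D. Khoshnevisan, and K. Kim, Dense blowup for parabolic SPDEs, \emph{Electron. J. Probab.} \textbf{24} (2019); arXiv:1702.08374.
\bibitem{CKNP} L. Chen, D. Khoshnevisan, D. Nualart, and F. Pu, Spatial ergodicity for SPDEs via Poincar\'e-type inequalities, \emph{Electron. J. Probab.} \textbf{26} (2021); arXiv:1907.11553.
\bibitem{CK} L. Chen and K. Kim, Stochastic comparisons for stochastic heat equation, \emph{Electron. J. Probab.} \textbf{25} (2020); arXiv:1912.05350.
\bibitem{Dalang} R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.} \textbf{4} (1999).
\bibitem{ES} F. Espinosa Vergara and A. Sep\'ulveda, Thick points under Gaussian free field dynamics, arXiv:2606.11043 (2026).
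\bibitem{Fal} K. Falconer, \emph{Fractal Geometry}, Wiley, 1990.
\bibitem{FZ} M. Fang and O. Zeitouni, Branching random walks in time inhomogeneous environments, \emph{Electron. J. Probab.} \textbf{17} (2012).
\bibitem{FKo} S. Filippas and R. V. Kohn, Refined asymptotics for the blowup of $u_t-\Delta u=u^p$, \emph{Comm. Pure Appl. Math.} \textbf{45} (1992).
\bibitem{FK} M. Foondun and D. Khoshnevisan, On the stochastic heat equation with spatially-colored random forcing, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013).
\bibitem{FKM} M. Foondun, D. Khoshnevisan, and P. Mahboubi, Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{3} (2015).
\bibitem{HMP} X. Hu, J. Miller, and Y. Peres, Thick points of the Gaussian free field, \emph{Ann. Probab.} \textbf{38} (2010).
\bibitem{HL} Y. Hu and K. L\^e, Asymptotics of the density of parabolic Anderson random fields, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} (2022).
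\bibitem{Kh} D. Khoshnevisan, \emph{Analysis of Stochastic Partial Differential Equations}, CBMS Regional Conference Series \textbf{119}, Amer. Math. Soc., 2014.
\bibitem{KPX} D. Khoshnevisan, Y. Peres, and Y. Xiao, Limsup random fractals, \emph{Electron. J. Probab.} \textbf{5} (2000).
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{LM} C. Le Merdy, The Weiss conjecture for bounded analytic semigroups, \emph{J. London Math. Soc.} \textbf{67} (2003).
\bibitem{MF} G. R. Moreno Flores, On the (strict) positivity of solutions of the stochastic heat equation, \emph{Ann. Probab.} \textbf{42} (2014).
\bibitem{QTWX} B. Qian, M. Tong, R. Wang, and Y. Xiao, Local linearization and exact oscillations for the nonlinear stochastic heat equation with spatially rough noise, arXiv:2610.19535 (2026).
\end{thebibliography}

\end{document}
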